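\documentclass[twoside,reqno,12pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\partial}

\begin{document}

\title[A short proof of uniqueness for a magnetic operator]
{Determining a magnetic Schr\"odinger operator from boundary measurements:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Krupchyk and Uhlmann proved that in dimension $n\ge 3$ the Cauchy data of a
magnetic Schr\"odinger operator determine its magnetic field and its electric
potential, first for continuous and then for bounded magnetic potentials. We
give a short self-contained proof which covers both cases. Their Carleman
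estimate with a gain of two derivatives is replaced by the Lax--Milgram lemma,
applied to a factorization of the Laplacian, and the same pair of solutions
recovers both coefficients.
\end{abstract}

\maketitle

\section{Introduction and statement of result}

Let $\Omega$ be a bounded open subset of $\R^n$, $n\ge 3$. A magnetic potential
$A\in L^\infty(\Omega,\C^n)$ and an electric potential $q\in L^\infty(\Omega,\C)$
define the magnetic Schr\"odinger operator
\[
L_{A,q}=-(\nabla+iA)\cdot(\nabla+iA)+q:\ H^1(\Omega)\to H^{-1}(\Omega).
\]
Here the dot product is complex bilinear, and
$\langle L_{A,q}u,v\rangle=\E^\Omega_{A,q}(u,v)$ for $v\in H^1_0(\Omega)$, where
\begin{equation}
\label{eq_form}
\begin{aligned}
\E^\Omega_{A,q}(u,v)
&=\int_\Omega\big((\nabla u+iAu)\cdot(\nabla v-iAv)+quv\big)\,dx\\
&=\int_\Omega\big(\nabla u\cdot\nabla v+iA\cdot(u\nabla v-v\nabla u)
+(A^2+q)uv\big)\,dx
\end{aligned}
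\end{equation}
for $u,v\in H^1(\Omega)$. Observe that
$\E^\Omega_{A,q}(u,v)=\E^\Omega_{-A,q}(v,u)$.

The Cauchy data of a solution $u$ consist of its class modulo $H^1_0(\Omega)$ and
of the functional $\E^\Omega_{A,q}(u,\cdot)$ on $H^1(\Omega)$. We collect them in
the set
\[
C_{A,q}=\big\{\big(u+H^1_0(\Omega),\ \E^\Omega_{A,q}(u,\cdot)\big):\
u\in H^1(\Omega),\ L_{A,q}u=0\text{ in }\Omega\big\}.
\]
When $\p\Omega$ is of class $C^1$, the kernel of the trace map is
$H^1_0(\Omega)$, so the first entry amounts to $u|_{\p\Omega}$. The second entry
is then the weak definition of $(\p_\nu u+i(A\cdot\nu)u)|_{\p\Omega}$, with $\nu$
the outer unit normal. Thus $C_{A,q}$ is the usual set of Cauchy data.

The inverse problem asks how much of $A$ and $q$ is encoded in $C_{A,q}$. Adding
to $A$ the gradient of a Lipschitz function that vanishes on $\p\Omega$ leaves
$C_{A,q}$ unchanged, see \cite{Sun,KU_bounded}. The quantities to be found are
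therefore $q$ and the magnetic field $dA$, where for a vector field
$W=(W_1,\dots,W_n)$ we let $dW$ denote the distribution
\[
dW=\sum_{j<k}(\p_jW_k-\p_kW_j)\,dx_j\wedge dx_k.
\]

Sun \cite{Sun} obtained the first uniqueness theorem for this boundary value
problem, under a smallness assumption which Nakamura, Sun and Uhlmann \cite{NSU}
removed for smooth coefficients. Rougher magnetic potentials were treated by
Tolmasky \cite{Tolmasky}, Panchenko \cite{Panchenko} and Salo \cite{Salo}.
Krupchyk and Uhlmann reached $A\in C(\overline\Omega,\C^n)$ on sets with $C^1$
boundary in \cite{KU_cont}, and then $A\in L^\infty$ on arbitrary bounded open
sets in \cite{KU_bounded}. For small unbounded magnetic potentials in dimension
three see \cite{Haberman}, and for smooth coefficients on manifolds with local
data see \cite{CFKU}.

We give a simpler proof of \cite[Theorem 1.1]{KU_cont}. The argument needs neither
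the continuity of the potentials nor the regularity of the boundary, so we state
the result in the stronger form of \cite[Theorem 1.1]{KU_bounded}.

\begin{thm}
\label{thm_main}
Suppose that $n\ge3$, that $\Omega\subset\R^n$ is open and bounded, and that
$A_j\in L^\infty(\Omega,\C^n)$ and $q_j\in L^\infty(\Omega,\C)$, $j=1,2$, satisfy
$C_{A_1,q_1}=C_{A_2,q_2}$. Then $dA_1=dA_2$ and $q_1=q_2$ in $\Omega$.
\end{thm}

The closest earlier proof, and the simplest one known to us, is that of
\cite{KU_bounded}. It already avoids the boundary determination step of
\cite{KU_cont} by extending the potentials by zero, and we do likewise. We also
keep the general strategy of inserting complex geometric optics solutions into an
integral identity, which comes from \cite{SU,Sun}. The proof of \cite{KU_bounded}
is simplified at three points.

\begin{enumerate}
\item[(i)] Solvability in \cite{KU_cont,KU_bounded} rests on the Carleman estimate
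in negative Sobolev spaces of Salo and Tzou \cite{ST}, which is quoted there and
whose proof uses semiclassical pseudodifferential calculus. We write
$-\Delta=T^*T$ with $T=\p_1+|D'|$, where $D'=-i(\p_2,\dots,\p_n)$. After
conjugation by a weight, one factor is bounded below by a single integration by
parts, and the other is approximately inverted by a Fourier multiplier. The
Lax--Milgram lemma then solves the magnetic equation directly.

\item[(ii)] We show that every $L^2_{\mathrm{loc}}$ solution of the transport
equation is a limit of amplitudes of exact solutions. This needs no rates of
approximation, no Sobolev or weighted estimates for the Cauchy transform, and no
term by term analysis of the remainder.

\item[(iii)] The phase in the product of the two amplitudes turns out to be the
gauge function. So the solutions that give $dA_1=dA_2$ also give $q_1=q_2$. We
need no separate Poincar\'e lemma, no gauge invariance of Cauchy data, and no
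transfer of Cauchy data to a larger set.
\end{enumerate}
Nothing is quoted beyond textbook facts, chiefly Plancherel's theorem, the
Lax--Milgram lemma, and the fundamental solution of the Cauchy--Riemann operator.

Several ingredients are borrowed. Proving Carleman estimates through first order
factors goes back to Calder\'on \cite{Calderon}, see also \cite{LRL}, and such
factors were used for partial data problems in \cite{Chung,ChungTzou}. Absorbing
first order terms by a slightly convex weight is the method of \cite{KSU,DKSU};
Caro and Rogers \cite{CR} used a quadratic weight like ours in the related
Calder\'on problem for Lipschitz conductivities. Making a form coercive by
composing it with a suitable operator is known as $T$-coercivity \cite{BCZ}. The
freedom in the choice of the amplitude is exploited as in \cite{DKSU}.
Lemma \ref{lem_ER} is due to Eskin and Ralston \cite{ER}, and the computation
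behind (iii) imitates the classical solution of the $\bar\p$ equation with compact
support \cite[Theorem 2.3.1]{Hormander}.

We build the solutions in Section \ref{sec_CGO} and deduce
Theorem \ref{thm_main} in Section \ref{sec_proof}.

\section{Construction of complex geometric optics solutions}
\label{sec_CGO}

In this section $A\in L^\infty(\R^n,\C^n)$, $q\in L^\infty(\R^n,\C)$,
$L=L_{A,q}$, and $B=\{|x|<R\}$ with $R\ge1$. We fix $\zeta=\mu_1+i\mu_2$ with
$\mu_1,\mu_2\in\R^n$ orthonormal, so that $\zeta\cdot\zeta=0$. After an orthogonal
change of coordinates we may assume that $\zeta\cdot x=x_1+ix_2$.

The scalar product and norm of $L^2(\R^n)$ are denoted by $(\cdot,\cdot)$ and
$\|\cdot\|$, and elements of $H^1_0(B)$ are extended by zero. For $\tau\ge1$ we
equip $H^1(B)$ and $H^{-1}(B)$ with the norms
\[
\|r\|_{1,\tau}=\tau\|r\|_{L^2(B)}+\|\nabla r\|_{L^2(B)},\qquad
\|f\|_{-1,\tau}=\sup_{0\ne w\in H^1_0(B)}
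\frac{|\langle f,w\rangle|}{\|w\|_{1,\tau}}.
\]
Then
\begin{equation}
\label{eq_norms}
\|g\|_{-1,\tau}\le\tau^{-1}\|g\|_{L^2(B)},\qquad
\lim_{\tau\to\infty}\|f\|_{-1,\tau}=0,
\end{equation}
for all $g\in L^2(B)$ and $f\in H^{-1}(B)$. The second assertion follows from the
first, since $L^2(B)$ is dense in $H^{-1}(B)$ and
$\|\cdot\|_{-1,\tau}\le\|\cdot\|_{-1,1}$.

Write $\xi=(\xi_1,\xi')$, and let $T=\p_1+|D'|$ be the Fourier multiplier with
symbol $i\xi_1+|\xi'|$. This symbol has modulus $|\xi|$, so
\begin{equation}
\label{eq_T}
(Tr,Tw)=(\nabla r,\nabla w),\qquad r,w\in H^1(\R^n).
\end{equation}
For parameters $\lambda\ge1$ and $\tau\ge R\lambda^3$ we put
\[
\varphi=\tau x_1+\tfrac12\lambda^2x_1^2,\qquad
p=\begin{cases}\tau+\lambda^2x_1,&|x_1|\le R,\\ \tau,&|x_1|>R,\end{cases}
\qquad Q=T-p.
\]
Thus $p=\p_1\varphi$ in $B$, while $|p-\tau|\le\tau/\lambda$ and $|p|\le2\tau$
everywhere.

\begin{lem}
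\label{lem_factor}
For $r\in H^1(\R^n)$ and $w\in H^1_0(B)$,
\begin{gather}
\label{eq_factor}
\int_B\nabla(e^\varphi r)\cdot\nabla(e^{-\varphi}\overline w)\,dx
=((T+p)r,Qw),\\
\label{eq_lower}
\|w\|_{1,\tau}\le 4\tau\lambda^{-1}\|Qw\|.
\end{gather}
\end{lem}

\begin{proof}
The left hand side of \eqref{eq_factor} equals
\[
(\nabla r,\nabla w)+(pr,\p_1w)-(\p_1r,pw)-(pr,pw).
\]
By \eqref{eq_T}, the right hand side is this expression plus
$(pr,|D'|w)-(|D'|r,pw)$. The last difference is zero, because $|D'|$ is symmetric
in the variables $x_2,\dots,x_n$, on which $p$ does not depend.

By Plancherel's theorem $(\p_1w,|D'|w)$ is purely imaginary. Hence
\[
\|Qw\|^2\ge2\Re(\p_1w,(|D'|-p)w)=-\int_Bp\,\p_1|w|^2\,dx=\lambda^2\|w\|^2.
\]
Moreover $\|\nabla w\|=\|Tw\|\le\|Qw\|+2\tau\|w\|$. Therefore
$\|w\|_{1,\tau}\le(1+3\tau/\lambda)\|Qw\|$, and \eqref{eq_lower} follows since
$\tau\ge\lambda$.
\end{proof}

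\begin{prop}
\label{prop_solve}
There are constants $C,\tau_0\ge1$ such that for every $\tau\ge\tau_0$ and every
$f\in H^{-1}(B)$ one can find $r\in H^1(B)$ with
\[
e^{-\tau\zeta\cdot x}L(e^{\tau\zeta\cdot x}r)=f\quad\text{in }B,\qquad
\|r\|_{1,\tau}\le C\tau\|f\|_{-1,\tau}.
\]
\end{prop}

\begin{proof}
Set $K=4\|A\|_{L^\infty}+\|A^2+q\|_{L^\infty}$, $\lambda=4+16K$ and
$\tau_0=R\lambda^3$. On $B$, the function
$m=e^{\varphi-\tau\zeta\cdot x}=e^{\lambda^2x_1^2/2-i\tau x_2}$ and its reciprocal
are $O(1)$, with gradients $O(\tau)$. Multiplication by $m^{\pm1}$ is thus bounded
uniformly in $\tau$ for the norm $\|\cdot\|_{1,\tau}$, and by duality for
$\|\cdot\|_{-1,\tau}$. So it suffices to prove the proposition with $\varphi$ in
place of $\tau\zeta\cdot x$.

We look for a solution of the form
\[
r=(T+\tau)^{-1}Qv\in H^1(\R^n),\qquad v\in H^1_0(B).
\]
The symbol of $T+\tau$ has modulus at least $\max(\tau,|\xi|)$, and so
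\begin{equation}
\label{eq_r}
\tau\|r\|+\|\nabla r\|\le2\|Qv\|.
\end{equation}
With $r$ depending on $v$ in this way, consider the sesquilinear form
\[
\beta(v,w)=\E^B_{A,q}(e^\varphi r,e^{-\varphi}\overline w)
=\langle e^{-\varphi}L(e^\varphi r),\overline w\rangle,
\qquad v,w\in H^1_0(B).
\]
Since $(T+p)r=Qv+(p-\tau)r$, formulas \eqref{eq_form} and \eqref{eq_factor} give
\begin{align*}
\beta(v,w)-(Qv,Qw)&=((p-\tau)r,Qw)\\
&\quad+\int_B\Big(iA\cdot(r\nabla\overline w-\overline w\nabla r)
+(A^2+q-2iA\cdot\nabla\varphi)\,r\overline w\Big)dx.
\end{align*}
The first term on the right has modulus at most $\tau\lambda^{-1}\|r\|\|Qw\|$,
and the integral has modulus at most $K\tau^{-1}\|r\|_{1,\tau}\|w\|_{1,\tau}$.
By \eqref{eq_lower} and \eqref{eq_r},
\[
|\beta(v,w)-(Qv,Qw)|\le\frac{2+8K}{\lambda}\|Qv\|\|Qw\|=\frac12\|Qv\|\|Qw\|.
\]
In view of \eqref{eq_lower}, $\|Qw\|$ is an equivalent norm on $H^1_0(B)$, so
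$\beta$ is bounded and coercive. The Lax--Milgram lemma provides $v$ such that
$\beta(v,w)=\langle f,\overline w\rangle$ for all $w\in H^1_0(B)$, that is,
$e^{-\varphi}L(e^\varphi r)=f$ in $B$. Taking $w=v$ and using \eqref{eq_lower}
with $\lambda\ge4$, we get $\frac12\|Qv\|^2\le\tau\|f\|_{-1,\tau}\|Qv\|$. Then
\eqref{eq_r} yields $\|r\|_{1,\tau}\le4\tau\|f\|_{-1,\tau}$.
\end{proof}

We can now turn any solution of the transport equation into a family of solutions
of $Lu=0$.

\begin{prop}
\label{prop_CGO}
Let $a\in L^2_{\mathrm{loc}}(\R^n)$ satisfy $\zeta\cdot(\nabla+iA)a=0$ in the
sense of distributions. Then there are $a_\tau\in H^1(B)$, $\tau\ge\tau_0$, such
that $L(e^{\tau\zeta\cdot x}a_\tau)=0$ in $B$ and
\[
a_\tau\to a,\qquad\tau^{-1}\nabla a_\tau\to0\qquad
\text{in }L^2(B)\text{ as }\tau\to\infty.
\]
\end{prop}

\begin{proof}
Let $b_k$ be a sequence of mollifications of $a$. Since
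$\zeta\cdot\nabla a=-i(\zeta\cdot A)a$ is in $L^2_{\mathrm{loc}}$, both $b_k\to a$
and $\zeta\cdot\nabla b_k\to\zeta\cdot\nabla a$ in $L^2(B)$. Hence
$g_k:=\zeta\cdot(\nabla+iA)b_k\to0$ in $L^2(B)$. As $\zeta\cdot\zeta=0$, we have
\[
e^{-\tau\zeta\cdot x}L(e^{\tau\zeta\cdot x}b_k)=Lb_k-2\tau g_k.
\]
Apply Proposition \ref{prop_solve} with $f=2\tau g_k-Lb_k$ and put
$a_{k,\tau}=b_k+r$. Then $L(e^{\tau\zeta\cdot x}a_{k,\tau})=0$ in $B$. By
\eqref{eq_norms}, for each fixed $k$,
\[
\limsup_{\tau\to\infty}\Big(\|a_{k,\tau}-a\|_{L^2(B)}
+\tau^{-1}\|\nabla a_{k,\tau}\|_{L^2(B)}\Big)
\le\|b_k-a\|_{L^2(B)}+2C\|g_k\|_{L^2(B)}.
\]
The right hand side tends to $0$ as $k\to\infty$. So we may take
$a_\tau=a_{k(\tau),\tau}$, where $k(\tau)\to\infty$ slowly enough.
\end{proof}

To solve the transport equation, write $x=(x_1,x_2,x'')$. The operator
$\zeta\cdot\nabla=\p_1+i\p_2$ has the fundamental solution
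\[
\Gamma_\zeta=\frac1{2\pi(x_1+ix_2)}\otimes\delta(x'').
\]
If $f\in L^\infty(\R^n)$ vanishes outside $B$, the function
\[
\phi(x)=(\Gamma_\zeta*f)(x)
=\frac1{2\pi}\int_{\R^2}\frac{f(y_1,y_2,x'')}{(x_1-y_1)+i(x_2-y_2)}\,dy_1dy_2
\]
solves $\zeta\cdot\nabla\phi=f$, and the integral shows that almost everywhere
\begin{equation}
\label{eq_decay}
|\phi(x)|\le\frac{C}{1+|x|},\qquad\phi(x)=0\quad\text{if }|x''|>R.
\end{equation}
For every entire function $F$ we also have
\begin{equation}
\label{eq_chain}
\zeta\cdot\nabla\big(F(\phi)\big)=F'(\phi)f.
\end{equation}
Indeed, \eqref{eq_chain} holds for the mollifications of $\phi$ and $f$, and these
converge boundedly and almost everywhere.

\section{Proof of Theorem \ref{thm_main}}
\label{sec_proof}

Extend $A_j$ and $q_j$ by zero to $\R^n$, and choose the ball $B$ so that
$\overline\Omega\subset B$. We write $W=A_1-A_2$ and $\E_j=\E^B_{A_j,q_j}$. We
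start from the standard integral identity, cf. \cite{Sun,Salo}.

\begin{prop}
\label{prop_identity}
If $u_1,u_2\in H^1(B)$ satisfy $L_{A_1,q_1}u_1=0$ and $L_{-A_2,q_2}u_2=0$ in $B$,
then $\E_1(u_1,u_2)=\E_2(u_1,u_2)$. In other words,
\begin{equation}
\label{eq_identity}
\int_B\Big(iW\cdot(u_1\nabla u_2-u_2\nabla u_1)
+(A_1^2-A_2^2+q_1-q_2)u_1u_2\Big)dx=0.
\end{equation}
\end{prop}

\begin{proof}
The hypothesis $C_{A_1,q_1}=C_{A_2,q_2}$ gives $u\in H^1(\Omega)$ with
$u-u_1\in H^1_0(\Omega)$ and
$\E^\Omega_{A_1,q_1}(u_1,u_2)=\E^\Omega_{A_2,q_2}(u,u_2)$. The equation for $u_2$
shows that $\E^\Omega_{A_2,q_2}(u-u_1,u_2)=0$. Thus
$\E^\Omega_{A_1,q_1}(u_1,u_2)=\E^\Omega_{A_2,q_2}(u_1,u_2)$, and on
$B\setminus\Omega$ the two integrands coincide.
\end{proof}

Fix $\xi\in\R^n$. As $n\ge3$, there are orthonormal vectors $\mu_1,\mu_2$
orthogonal to $\xi$. Let $\zeta=\mu_1+i\mu_2$ and
\[
\phi_j=\Gamma_\zeta*(\zeta\cdot A_j),\qquad
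\phi=\phi_1-\phi_2=\Gamma_\zeta*(\zeta\cdot W).
\]
By \eqref{eq_chain} and $\zeta\cdot\xi=0$, the bounded functions
$a_1=e^{-i\phi_1-ix\cdot\xi}$ and $a_2=e^{i\phi_2}$ satisfy
$\zeta\cdot(\nabla+iA_1)a_1=0$ and $\zeta\cdot(\nabla-iA_2)a_2=0$. Applying
Proposition \ref{prop_CGO} to $(A_1,q_1,\zeta)$ and to $(-A_2,q_2,-\zeta)$, we
obtain solutions
\[
u_1=e^{\tau\zeta\cdot x}a_{1,\tau},\qquad u_2=e^{-\tau\zeta\cdot x}a_{2,\tau}
\]
to which Proposition \ref{prop_identity} applies, with $a_{j,\tau}\to a_j$ and
$\tau^{-1}\nabla a_{j,\tau}\to0$ in $L^2(B)$. Consequently, as $\tau\to\infty$,
\begin{equation}
\label{eq_limits}
u_1u_2\to e^{-i\phi-ix\cdot\xi},\qquad
\tau^{-1}(u_1\nabla u_2-u_2\nabla u_1)\to-2\zeta e^{-i\phi-ix\cdot\xi}
\qquad\text{in }L^1(B).
\end{equation}
Dividing \eqref{eq_identity} by $\tau$ and passing to the limit, we find that
\begin{equation}
\label{eq_phase}
\int_{\R^n}(\zeta\cdot W)\,e^{-i\phi}e^{-ix\cdot\xi}\,dx=0.
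\end{equation}
By the following lemma from \cite{ER}, the factor $e^{-i\phi}$ can be dropped.

\begin{lem}
\label{lem_ER}
With $\xi$, $\zeta$ and $\phi$ as above,
\[
\int_{\R^n}(\zeta\cdot W)\,(e^{-i\phi}-1)\,e^{-ix\cdot\xi}\,dx=0.
\]
\end{lem}

\begin{proof}
Let $G=e^{-i\phi}-1+i\phi$. By \eqref{eq_chain},
$\zeta\cdot\nabla G=-i(\zeta\cdot W)(e^{-i\phi}-1)$. Test this equation with
$\chi(x/\rho)e^{-ix\cdot\xi}$, where $\rho\ge1$ and $\chi\in C_0^\infty(\R^n)$
equals $1$ on $B$. Since $\zeta\cdot\xi=0$, the integral in the lemma has modulus
at most
\[
\rho^{-1}\int_{\R^n}|G(x)|\,|(\zeta\cdot\nabla\chi)(x/\rho)|\,dx.
\]
By \eqref{eq_decay}, the last integrand vanishes unless $|x''|\le R$ and $|x|$ is
comparable to $\rho$. This set has measure $O(\rho^2)$, and on it
$G=O(|\phi|^2)=O(\rho^{-2})$. Now let $\rho\to\infty$.
\end{proof}

Together with \eqref{eq_phase}, the lemma gives
$(\mu_1+i\mu_2)\cdot\widehat W(\xi)=0$. Replacing $\mu_2$ by $-\mu_2$ and adding,
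we get $\mu_1\cdot\widehat W(\xi)=0$. Any unit vector orthogonal to $\xi$ can
serve as $\mu_1$. Hence $\mu\cdot\widehat W(\xi)=0$ for all real $\mu\perp\xi$, and
the choice $\mu=\xi_je_k-\xi_ke_j$ gives
$\xi_j\widehat W_k(\xi)=\xi_k\widehat W_j(\xi)$. As $\xi$ is arbitrary, $dW=0$ in
$\R^n$. In particular $dA_1=dA_2$ in $\Omega$.

It remains to compare the electric potentials, for which we keep the same $\xi$,
$\zeta$, $\phi$, $u_1$ and $u_2$. From $dW=0$ we have
$\p_j(\zeta\cdot W)=\zeta\cdot\nabla W_j$. Since $W$ has compact support, it
follows that
\[
\p_j\phi=\Gamma_\zeta*(\zeta\cdot\nabla W_j)=W_j,\qquad j=1,\dots,n.
\]
Thus $\phi$ is Lipschitz and $\nabla\phi=A_1-A_2$. It is constant outside a ball
$B'\subset\subset B$ containing $\Omega$, and the constant is $0$ by
\eqref{eq_decay}. Therefore $(e^{i\phi}-1)u_j\in H^1_0(B)$, $j=1,2$. Using in turn
the equation for $u_1$, Proposition \ref{prop_identity}, and the equation for
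$u_2$, we obtain
\[
\E_1(u_1,e^{i\phi}u_2)=\E_1(u_1,u_2)=\E_2(u_1,u_2)=\E_2(e^{i\phi}u_1,u_2).
\]
On the other hand,
\begin{align*}
(\nabla-iA_1)(e^{i\phi}u_2)&=e^{i\phi}(\nabla-iA_2)u_2,\\
(\nabla+iA_2)(e^{i\phi}u_1)&=e^{i\phi}(\nabla+iA_1)u_1.
\end{align*}
By the first line of \eqref{eq_form}, the gradient terms in
$\E_1(u_1,e^{i\phi}u_2)$ and $\E_2(e^{i\phi}u_1,u_2)$ are the same, and we are
left with
\[
\int_B(q_1-q_2)\,e^{i\phi}u_1u_2\,dx=0.
\]
By \eqref{eq_limits}, $e^{i\phi}u_1u_2\to e^{-ix\cdot\xi}$ in $L^1(B)$. Hence
$\widehat{q_1}(\xi)=\widehat{q_2}(\xi)$ for every $\xi\in\R^n$, so that $q_1=q_2$.
This proves Theorem \ref{thm_main}. \qed

\end{document}
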